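\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{porism}[thm]{Porism}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\del}{\partial}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
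\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\IN}{in}

\begin{document}

\title{Commutative methods for hypergeometric rank-jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matusevich, Miller, and Walther proved that the rank of the
hypergeometric system $H_A(\beta)$ jumps exactly when $\beta$ is a
quasi-degree of the local cohomology of $\CC[\NN A]$ below the top
cohomological degree.  We give a short proof of their theorem, for all
toric modules and without homogeneity assumptions, from textbook
commutative algebra.  Local cohomology and rank each lead to a notion
of depth at~$\beta$.  Both notions obey four simple rules, and an
induction shows that these rules determine the depth.  No use is made
of holonomicity, Euler--Koszul complexes, duality for $D$-modules, or
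spectral sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of $A$-hypergeometric systems began with the work of
Gelfand, Graev, Kapranov, and Zelevinsky \cite{GGZ87,GKZ89}.  To a
matrix $A\in\ZZ^{d\times n}$ of rank~$d$ and a parameter
$\beta\in\CC^d$ they attached a system $H_A(\beta)$ of linear partial
differential equations.  Its most basic invariant is its \emph{rank},
which counts the independent holomorphic solutions near a general
point.  When the semigroup ring $\CC[\NN A]$ is standard graded and
Cohen--Macaulay, they found that the rank is the normalized volume
$\vol(A)$, whatever the parameter.  Adolphson \cite{Ado94} obtained the
same value for arbitrary~$A$ and generic~$\beta$.

Special parameters can have larger rank.  Sturmfels and Takayama
\cite{ST98} gave the first example, and Cattani, D'Andrea, and
Dickenstein \cite{CDD99} determined all such parameters for projective
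monomial curves.  Building on work of Saito \cite{Sai02}, Matusevich
and Miller \cite{MM06} described the set $\calE_A$ of
\emph{rank-jumping} parameters by local cohomology in the simplicial
case, and conjectured that the description holds in general.
Matusevich, Miller, and Walther proved the conjecture
\cite[Theorem~1.1]{MMW05}.

To state their result, assume as in \cite[Section~4]{MMW05} that $A$ is
\emph{pointed}: some linear form $h$ on~$\RR^d$ is positive on every
column.  Give $\CC[\NN A]$ its natural $\ZZ^d$-grading, and let
$\frakm$ be its maximal graded ideal.

\begin{thm}\label{t:intro}
Let $A\in\ZZ^{d\times n}$ be pointed of rank~$d$.  Then $\calE_A$ is
the Zariski closure in~$\CC^d$ of
\[
  \{\alpha\in\ZZ^d \mid H^i_\frakm(\CC[\NN A])_\alpha\neq 0
  \text{ for some } i<d\}.
\]
\end{thm}

The purpose of this article is to give a simpler proof.  It also yields
the general form of the result, \cite[Theorem~9.1]{MMW05}, in which
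$\CC[\NN A]$ is replaced by any toric module; see Theorem~\ref{t:main}.

\subsection*{Methods and results}
The original proof develops theories of holonomic families and of
Euler--Koszul homology, and proves that they are compatible.  Local
cohomology enters through a spectral sequence for the holonomic dual of
the Euler--Koszul complex.  Berkesch, Griffeth, and Miller \cite{BGM15}
later simplified one ingredient, namely that the systems $H_A(\beta)$
form a holonomic family, and Schulze and Walther \cite{SW09a} revisited
the vanishing of Euler--Koszul homology for Cohen--Macaulay rings.  The
survey \cite{RSSW21} and the recent article \cite{Tan26} draw on
\cite{MMW05} for this circle of results, and we know of no other proof
of the full theorem.

Our argument constructs no map between the two sides of
Theorem~\ref{t:intro}.  Instead, Section~\ref{s:depth} lists four rules
for attaching closed sets $Z_i(M)\subseteq\CC^d$ to toric modules~$M$,
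and shows that they determine the least~$i$ with $\beta\in Z_i(M)$
(Theorem~\ref{t:unique}).  The idea is that multiplication by a
monomial embeds a module with one associated prime into a translate of
itself.  A general translate moves the sets $Z_i$ of small dimension
away from~$\beta$, and one can then induct by passing to the cokernel.

It remains to check the rules twice.  Section~\ref{s:local} does so for
local cohomology.  Section~\ref{s:rank} expresses the rank as the fiber
dimension of a finitely generated module over a commutative polynomial
ring, and Section~\ref{s:jumps} checks the rules for the supports of
its Ext modules.  The proof quotes only standard commutative algebra,
chiefly graded primary decomposition and local duality for a polynomial
ring.  The Weyl algebra is needed only to unwind the definition of
rank.

\subsection*{Acknowledgments}
Several ideas below are borrowed.  Toric modules, quasi-degrees, and
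the interpretation of rank-jumps as failures of flatness come from
\cite{MMW05}.  Section~\ref{s:rank} gives direct proofs of what we need
from Propositions~5.3 and~7.4 and Theorem~7.5 of that paper.  The
operators~\eqref{e:action} are the twisted derivations of Dwork's
theory, used in this subject by Adolphson \cite{Ado94}.
Lemma~\ref{l:sop} is a form of Kouchnirenko's generic nondegeneracy
\cite{Kou76}; see also \cite{Ado94,BGM15}.  Moving the parameter by
monomials is the method of contiguity \cite{Sai01}, which Schulze and
Walther \cite{SW09b} use to reach well-behaved parameters.  Berkesch
\cite{Ber11}, building on \cite{MMW05}, computes rank-jumps from the
cokernel of an embedding into $\CC[\ZZ A]$.  Our embeddings also
resemble the first step of Miller's irreducible resolutions
\cite{Mil02}, and our induction is ordinary dimension shifting.  What
appears to be new is Theorem~\ref{t:unique} and its use in place of
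holonomic duality.

\section{Uniqueness of depth for toric modules}\label{s:depth}

This section involves no differential equations.  We recall the
structure of toric modules and then prove the uniqueness theorem on
which the article rests.

\begin{notn}
Let $a_1,\dots,a_n$ be the columns of $A=(a_{ij})$.  Grade
$R=\CC[\del_1,\dots,\del_n]$ by $\deg(\del_j)=a_j$.  (The grading in
\cite{MMW05} is the opposite one, which accounts for the minus signs in
the statements there.)  Maps of graded modules preserve degrees, and
translates are given by $M(\gamma)_\alpha=M_{\alpha+\gamma}$.  Set
\[
  I_A=\ideal{\del^u-\del^v\mid u,v\in\NN^n,\ Au=Av}.
\]
A \emph{face} $F$ is the set of columns lying on a face of the cone
$\RR_{\geq0}A$, and $\dim F$ is the dimension of its span~$\CC F$.  Put
$I_F=I_A+\ideal{\del_j\mid a_j\notin F}$ and $S_F=R/I_F=\CC[\NN F]$.
The ideals $I_F$ are exactly the graded primes containing~$I_A$
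\cite[Theorem~6.1.7]{BH93}.  Since $\NN^F$ is Zariski dense in~$\CC^F$,
the semigroup $\NN F$ is Zariski dense in~$\CC F$.  The empty set and
the zero module have dimension~$-\infty$.
\end{notn}

A finitely generated graded $R$-module $M$ is \emph{toric} if a power
of~$I_A$ annihilates it.  Graded subquotients, translates, and finite
direct sums of toric modules are toric.  For a toric module~$M$, the
theory of associated primes of graded modules
\cite[Chapter~IV, \S3]{Bou89} gives the following.
\begin{itemize}
\item[(T1)] $M$ has a finite graded filtration whose successive
quotients have the form $S_F(-\alpha)$.
\item[(T2)] Each associated prime of $M$ is $I_F$ for a face~$F$, and
then $M$ has a graded submodule isomorphic to some $S_F(-\alpha)$.  We
call such faces \emph{associated} to~$M$.
\item[(T3)] $M$ embeds in a sum $\bigoplus_F Q_F$ over its associated
faces, where $Q_F$ is a graded quotient of~$M$ whose only associated
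prime is~$I_F$.
\end{itemize}
By (T1), our toric modules are those of \cite[Definition~4.5]{MMW05}.

\begin{defn}\label{d:theory}
A \emph{depth theory} $Z$ assigns a Zariski closed set
$Z_i(M)\subseteq\CC^d$ to each $i\in\ZZ$ and each isomorphism class of
toric modules~$M$, with $Z_i(0)=\varnothing$, subject to these rules.
\begin{itemize}
\item[(Z1)] If $0\to M'\to M\to M''\to0$ is exact, then each set in the
sequence
\[
  \dots,\ Z_{i-1}(M''),\ Z_i(M'),\ Z_i(M),\ Z_i(M''),\ Z_{i+1}(M'),\ \dots
\]
lies in the union of its two neighbors.
\item[(Z2)] $Z_i(M(\gamma))=Z_i(M)-\gamma$ for all $\gamma\in\ZZ^d$.
\item[(Z3)] $\dim Z_i(M)\leq i$.  In particular, $Z_i(M)=\varnothing$
for $i<0$.
\item[(Z4)] $Z_i(S_F)\subseteq\CC F$ for every face~$F$, with equality
when $i=\dim F$.
\end{itemize}
The \emph{depth of $M$ at $\beta\in\CC^d$} in the theory $Z$ is
$\inf\{i\mid\beta\in Z_i(M)\}\in\NN\cup\{\infty\}$.
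\end{defn}

\begin{thm}\label{t:unique}
The depth of a toric module at a point $\beta\in\CC^d$ is the same in
every depth theory.
\end{thm}

\begin{proof}
Fix $\beta$, and let $\delta$ and $\delta'$ denote depth at~$\beta$ in
two theories $Z$ and~$Z'$.  By symmetry, it suffices to prove for each
$k\in\NN$ that
\[
  \delta(M)\geq k\ \Longrightarrow\ \delta'(M)\geq k
  \qquad\text{for all toric } M.
\]
We use induction on~$k$, the case $k=0$ being trivial.  Let
$\delta(M)\geq k\geq1$.

\emph{Step 1: discard the submodules that miss $\beta$.}
Suppose that $M$ has a graded submodule $N\cong S_F(-\alpha)$ with
$\beta\notin\alpha+\CC F$.  By (Z2) and (Z4), none of the sets $Z_i(N)$
or $Z'_i(N)$ contains~$\beta$.  By (Z1), replacing $M$ with $M/N$
therefore changes neither depth.  As $M$ is Noetherian, this can be
repeated only finitely often.  So we may assume that
$\beta\in\alpha+\CC F$ whenever $S_F(-\alpha)$ embeds in~$M$.

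\emph{Step 2: every face associated to $M$ now has dimension at
least~$k$.}
Let $F$ be such a face, let $e=\dim F$, and choose
$N\cong S_F(-\alpha)$ in~$M$ by (T2).  Step~1 and the rules (Z2), (Z4),
and (Z1) give
\[
  \beta\in\alpha+\CC F=Z_e(N)\subseteq Z_{e-1}(M/N)\cup Z_e(M).
\]
The set $\alpha+\CC F$ is irreducible of dimension~$e$.  By (Z3) it
does not lie in the first closed set on the right, so it lies in the
second.  Hence $e\geq\delta(M)\geq k$.

\emph{Step 3: embed $M$ in a module of depth at least $k$ in both
theories.}
Take $M\into\bigoplus_FQ_F$ as in (T3).  For each $F$ in the sum,
$\beta+\NN F$ is dense in an affine space of dimension at least~$k$.
By (Z3) we can thus choose $\gamma_F\in\NN F$ with
\[
  \beta+\gamma_F\notin\bigcup_{i<k}\bigl(Z_i(Q_F)\cup Z'_i(Q_F)\bigr).
\]
A monomial of degree $\gamma_F$ lies outside~$I_F$, so multiplication
by it is an injection $Q_F\into Q_F(\gamma_F)$.  Therefore $M$ embeds
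in $Q=\bigoplus_FQ_F(\gamma_F)$.  By (Z2) and (Z1), both
$\delta(Q)\geq k$ and $\delta'(Q)\geq k$.

\emph{Step 4: pass to the cokernel.}
Rule (Z1) gives
\[
  Z_i(Q/M)\subseteq Z_i(Q)\cup Z_{i+1}(M)
  \quad\text{and}\quad
  Z'_i(M)\subseteq Z'_{i-1}(Q/M)\cup Z'_i(Q).
\]
The first inclusion shows that $\delta(Q/M)\geq k-1$.  By induction
$\delta'(Q/M)\geq k-1$, and then the second inclusion shows that
$\delta'(M)\geq k$.
\end{proof}

\section{Local cohomology as a depth theory}\label{s:local}

Both of our depth theories can be computed from Ext modules over a
polynomial ring, so one standard fact serves to verify (Z3) and (Z4)
for both.  We record it, and apply it first to local cohomology.

\begin{lemma}\label{l:ext}
Let $N\neq0$ be a finitely generated module over a polynomial ring~$T$
in $s$ variables over a field.  Then $\Ext^{s-i}_T(N,T)$ is killed by
the annihilator of~$N$ and has dimension at most~$i$, with equality
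when $i=\dim N$.
\end{lemma}

\begin{proof}
The first claim holds because Ext is $T$-linear.  If $\frakp$ is a
prime with $\dim T/\frakp>i$, then $T_\frakp$ has global dimension less
than $s-i$, so the Ext module vanishes at~$\frakp$.  If $i=\dim N$,
choose $\frakp$ in the support of~$N$ with $\dim T/\frakp=i$.  Then
$N_\frakp$ is nonzero of finite length and $T_\frakp$ has depth $s-i$,
so the Ext module does not vanish at~$\frakp$.
\end{proof}

For any graded $R$-module~$N$, the set $\qdeg(N)$ of
\emph{quasi-degrees} is the Zariski closure of
$\{\alpha\mid N_\alpha\neq0\}$ in~$\CC^d$.  If $N$ is toric, then
$\qdeg(N)$ is the union of the spaces $\alpha+\CC F$ arising in (T1),
and so
\begin{equation}\label{e:dim}
  \dim\qdeg(N)=\dim N.
\end{equation}

Write $\frakm=\ideal{\del_1,\dots,\del_n}$ and
$\varepsilon=a_1+\dots+a_n$.  Since $A$ is pointed, graded local
duality \cite[Section~14.4]{BS13} applies to~$R$.  It states that, for
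every finitely generated graded module~$M$,
\begin{equation}\label{e:duality}
  H^i_\frakm(M)_\alpha\cong
  \Hom_\CC\bigl(\Ext^{n-i}_R(M,R)_{-\alpha-\varepsilon},\CC\bigr).
\end{equation}

\begin{prop}\label{p:L}
The sets $L_i(M)=\qdeg(H^i_\frakm(M))$ form a depth theory.
\end{prop}

\begin{proof}
Rule (Z1) follows from the long exact sequence of local cohomology, and
(Z2) is clear.  The module $\Ext^{n-i}_R(M,R)$ is toric, so
\eqref{e:dim} and \eqref{e:duality} show that it has the same dimension
as~$L_i(M)$.  Lemma~\ref{l:ext} now gives (Z3), and shows that
$\dim L_i(S_F)=\dim F$ when $i=\dim F$.  Finally, the \v Cech complex
of~$S_F$ on $\del_1,\dots,\del_n$ has all of its degrees in~$\ZZ F$.
Hence $L_i(S_F)\subseteq\CC F$ for all~$i$, and (Z4) follows because
$\CC F$ is irreducible.
\end{proof}

\section{Hypergeometric rank as fiber dimension}\label{s:rank}

In this section we turn a toric module into a module over a commutative
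polynomial ring in $d$ variables, in such a way that ranks become fiber
dimensions.  We then prove that this module is finitely generated, and
find its annihilator when the toric module is~$S_F$.

Let $D$ be the Weyl algebra on $x_1,\dots,x_n,\del_1,\dots,\del_n$, and
let $K=\CC(x)$.  The \emph{rank} of a left $D$-module $\calM$ is
$\dim_K(K\otimes_{\CC[x]}\calM)$; for its interpretation as a number of
solutions, see \cite[Theorem~1.4.19]{SST00}.  The Euler operators
$E_i=\sum_ja_{ij}x_j\del_j$ satisfy
\begin{equation}\label{e:commute}
  \del^uE_i=(E_i+(Au)_i)\,\del^u\qquad\text{for }u\in\NN^n.
\end{equation}
The system $H_A(\beta)$ is the left ideal of $D$ generated by $I_A$ and
$E_1-\beta_1,\dots,E_d-\beta_d$, and its rank is that of
$D/H_A(\beta)$.

\begin{defn}
For a toric module $M$ and $\beta\in\CC^d$, let $\calM_\beta$ be the
quotient of $D\otimes_RM$ by the $D$-submodule generated by the
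elements
\begin{equation}\label{e:relations}
  (E_i-\beta_i+\alpha_i)\otimes m
  \qquad(1\leq i\leq d,\ \alpha\in\ZZ^d,\ m\in M_\alpha).
\end{equation}
\end{defn}

This is the generalized hypergeometric system denoted by
$\mathcal H_0(E-\beta;M)$ in \cite{MMW05}.  For $M=S_A$ it equals
$D/H_A(\beta)$, by~\eqref{e:commute}.

The space $M_K=K\otimes_\CC M$ is a graded module over the commutative
ring $K\otimes_\CC R=K[\xi]$, where $\xi_j=1\otimes\del_j$ and $K$ has
degree zero.  Put $f_i=\sum_ja_{ij}x_j\xi_j\in K[\xi]$, and define
$K$-linear operators $b_1,\dots,b_d$ on~$M_K$ by
\begin{equation}\label{e:action}
  b_im=(\alpha_i+f_i)\,m\qquad\text{for }m\text{ of degree }\alpha.
\end{equation}
They commute, because
\[
  b_kb_im=(\alpha_k+f_k)(\alpha_i+f_i)\,m+\sum_ja_{kj}a_{ij}x_j\xi_jm
\]
is symmetric in $i$ and~$k$.  Thus $M\mapsto M_K$ is an exact functor
from toric modules to modules over the polynomial ring
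$P=K[b_1,\dots,b_d]$.  For $\beta\in\CC^d$, let $\frakp_\beta$ be the
maximal ideal $\ideal{b_1-\beta_1,\dots,b_d-\beta_d}$ of~$P$.

\begin{lemma}\label{l:fiber}
For every toric module $M$ we have
$\rk(\calM_\beta)=\dim_K(M_K/\frakp_\beta M_K)$.
\end{lemma}

\begin{proof}
By \eqref{e:commute}, left multiplication by $\del^u$ takes the
element~\eqref{e:relations} for~$m$ to the one for~$\del^um$.  Hence
the $D$-submodule generated by these elements is their $\CC[x]$-span.
Under the identification $D\otimes_RM=\CC[x]\otimes_\CC M$, the
element~\eqref{e:relations} is $(b_i-\beta_i)m$.  Now tensor with $K$
over~$\CC[x]$.
\end{proof}

For nonzero $g\in R$, let $\IN(g)\in K[\xi]$ be the part of $g(\xi)$ of
highest total degree.

\begin{lemma}\label{l:sop}
The ideal of $K[\xi]$ generated by $f_1,\dots,f_d$ and the forms
$\IN(g)$ for nonzero $g\in I_A$ contains $\ideal{\xi_1,\dots,\xi_n}^r$
for some $r\geq1$.
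\end{lemma}

\begin{proof}
Let $z$ be a zero of this ideal over an algebraic closure
$\overline K$.  By the Nullstellensatz, it is enough to show that
$\sigma=\{j\mid z_j\neq0\}$ is empty.  Suppose that $l\in\sigma$, and
extend the derivation $\del/\del x_l$ of~$K$ to a derivation
$y\mapsto y'$ of~$\overline K$.

Let $u\in\ZZ^n$ be a nonzero vector supported on $\sigma$ with $Au=0$,
and write $u_+$ and $u_-$ for its positive and negative parts.  Neither
term of $\xi^{u_+}-\xi^{u_-}$ vanishes at~$z$, but the part of highest
degree does.  So the two terms have equal total degree, and $z^u=1$.
Taking the logarithmic derivative of the last equation, we obtain
\[
  \sum_{j\in\sigma}u_j=0
  \qquad\text{and}\qquad
  \sum_{j\in\sigma}u_j\,z_j'/z_j=0.
\]
These conditions are linear in~$u$, and $A$ has integer entries, so
they hold for all $u\in\overline K{}^n$ supported on $\sigma$ with
$Au=0$.  The equations $f_i(z)=0$ say that $u_j=x_jz_j$ defines such a
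vector.  Thus $\sum_jx_jz_j=0$ and $\sum_jx_jz_j'=0$.  Differentiating
the first equation and subtracting the second leaves $z_l=0$, a
contradiction.
\end{proof}

\begin{prop}\label{p:finite}
If $M$ is toric, then $M_K$ is a finitely generated $P$-module.
\end{prop}

\begin{proof}
Translating $M$ only adds constants to the operators~$b_i$, and each
$S_F$ is a quotient of~$S_A$.  By (T1) and exactness, we may therefore
assume that $M=S_A$.  Let $G_k\subseteq M_K$ be the $K$-span of the
images of the monomials of total degree at most~$k$.  For $g\in I_A$,
the form $\IN(g)$ agrees in~$M_K$ with a polynomial of lower degree.
So Lemma~\ref{l:sop}, whose ideal is generated by forms, gives
$G_k=G_{k-1}+\sum_if_iG_{k-1}$ for $k\geq r$.  The operator $b_i-f_i$
multiplies each monomial by a scalar, and hence
\begin{equation}\label{e:good}
  G_k=G_{k-1}+\sum_ib_iG_{k-1}\qquad\text{for }k\geq r.
\end{equation}
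Thus the finite-dimensional space $G_r$ generates $M_K$ over~$P$.
\end{proof}

\begin{lemma}\label{l:ann}
The annihilator of $(S_F)_K$ in $P$ is the prime ideal $\frakq_F$ of
polynomials vanishing on the linear subspace $KF\subseteq K^d$.
\end{lemma}

\begin{proof}
Let $m\in S_F$ be the monomial of degree $\alpha\in\NN F$.  The ideal
$\frakq_F$ is generated by the linear forms $\ell$ that vanish on~$F$.
For these,
\[
  \ell(b)\,m=\ell(\alpha)\,m+\sum_j\ell(a_j)x_j\xi_jm=0,
\]
since $\xi_jm=0$ when $a_j\notin F$.  Conversely, for any $p\in P$,
formula~\eqref{e:action} shows that $p(b)m$ is $p(\alpha)m$ plus terms
of degrees $\alpha'$ with $h(\alpha')>h(\alpha)$.  If $p$ annihilates
$(S_F)_K$, then $p$ therefore vanishes on~$\NN F$, which is Zariski
dense in~$KF$.
\end{proof}

\section{Rank-jumps as drops in depth}\label{s:jumps}

We now extract a second depth theory from the modules~$M_K$.  Comparing
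it with the first proves the main theorem, after which we identify the
generic rank and give an example.

\begin{prop}\label{p:W}
The following sets form a depth theory:
\[
  W_i(M)=\{\beta\in\CC^d\mid
  \Ext^{d-i}_P(M_K,P)_{\frakp_\beta}\neq0\}.
\]
\end{prop}

\begin{proof}
The Ext module is finitely generated by Proposition~\ref{p:finite}, so
$W_i(M)$ is the set of zeros in~$\CC^d$ of its
annihilator~$\fraka\subseteq P$.  A basis of $K$ over~$\CC$ is also a
basis of $P$ over~$\CC[b]$.  Let $\fraka_0\subseteq\CC[b]$ be the ideal
generated by the coefficients, in such a basis, of the elements
of~$\fraka$.  (This device is taken from the proof of
\cite[Lemma~2.4]{MMW05}.)  Then $W_i(M)$ is the zero set of~$\fraka_0$,
so it is closed.  Since $\fraka\subseteq\fraka_0P$, Lemma~\ref{l:ext}
gives
\[
  \dim W_i(M)=\dim P/\fraka_0P\leq\dim P/\fraka\leq i,
\]
which is (Z3).

Rule (Z1) follows from the long exact sequence of Ext.  Rule (Z2) holds
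because $b_j$ acts on $M(\gamma)_K$ as $b_j-\gamma_j$ acts on~$M_K$.
For $M=S_F$, Lemmas~\ref{l:ext} and~\ref{l:ann} show that $\fraka$
contains the prime~$\frakq_F$, and that
$\dim P/\fraka=\dim P/\frakq_F$ when $i=\dim F$.  In that case
$\fraka=\frakq_F$, and (Z4) follows.
\end{proof}

\begin{thm}\label{t:main}
Let $M$ be a toric module, and let $\rho$ be the rank of $M_K$ as a
module over the domain~$P$.  Then $\rho\leq\rk(\calM_\beta)<\infty$ for
all $\beta\in\CC^d$, and
\[
  \rk(\calM_\beta)>\rho
  \quad\Longleftrightarrow\quad
  \beta\in\bigcup_{i<d}\qdeg(H^i_\frakm(M)).
\]
The union on the right is a proper closed subset of\/~$\CC^d$.  Thus
$\rho$ is the generic rank, and this union is the set of rank-jumping
parameters.
\end{thm}

\begin{proof}
Consider the finitely generated module $N=(M_K)_{\frakp_\beta}$ over
the regular local ring $\calO=P_{\frakp_\beta}$.  By
Lemma~\ref{l:fiber} and Nakayama's lemma, $\mu=\rk(\calM_\beta)$ is the
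minimal number of generators of~$N$.  The kernel of a surjection
$\calO^\mu\to N$ is torsion-free of rank $\mu-\rho$.  Hence
$\mu\geq\rho$, with equality exactly when $N$ is free.

If $N$ is free, then $\Ext^j_\calO(N,\calO)=0$ for all $j>0$.
Otherwise its minimal free resolution has finite length $j>0$, and
$\Ext^j_\calO(N,\calO)\neq0$ by Nakayama's lemma.  So $\mu>\rho$ if and
only if $M$ has depth less than~$d$ at~$\beta$ in the theory~$W$ of
Proposition~\ref{p:W}.  By Theorem~\ref{t:unique} we may replace $W$
with the theory~$L$ of Proposition~\ref{p:L}, which gives the stated
equivalence.  The union has dimension less than~$d$ by (Z3).
\end{proof}

Theorem~\ref{t:intro} is the case $M=S_A$.  Since the $d$-dimensional
ring $S_A$ is Cohen--Macaulay exactly when $H^i_\frakm(S_A)=0$ for all
$i<d$, we also recover \cite[Corollary~9.2]{MMW05}.

\begin{cor}
The ring $\CC[\NN A]$ is Cohen--Macaulay if and only if the rank of
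$H_A(\beta)$ does not depend on~$\beta$.\qed
\end{cor}

The value of the generic rank played no role above, but Adolphson's
formula for it falls out of the proof of Proposition~\ref{p:finite}.
Here $\vol(A)$ is the volume of the convex hull of $0,a_1,\dots,a_n$,
scaled so that the simplex on $0$ and a basis of~$\ZZ A$ has volume~$1$.

\begin{porism}
For $M=S_A$ we have $\rho=\vol(A)$.  Hence $\calE_A$ is exactly the set
of parameters at which the rank of $H_A(\beta)$ differs from $\vol(A)$.
\end{porism}

\begin{proof}
By \eqref{e:good}, the space $G_{r+k}$ is obtained by applying the
polynomials in~$b$ of degree at most~$k$ to the generating space~$G_r$.
So $\dim_KG_k$ is a Hilbert function of the $P$-module $M_K$, and
equals $\rho k^d/d!+O(k^{d-1})$.  On the other hand, $\dim_KG_k$ counts
the distinct sums of $k$ vectors from $\{0,a_1,\dots,a_n\}$.  This is
the Hilbert function of the projective toric variety of that
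configuration, which has dimension~$d$ and degree $\vol(A)$
\cite[Theorem~4.16]{Stu96}.
\end{proof}

\begin{example}
Take $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$
and $\beta=(1,2)$, as in \cite{ST98}.  The normalization $\overline S$
of~$S_A$ is Cohen--Macaulay, and $H^1_\frakm(S_A)=\overline S/S_A$ is a
copy of~$\CC$ in degree~$\beta$.  Over $\calO=P_{\frakp_\beta}$, the
localization of $\overline S_K$ is free of rank $\vol(A)=4$.  The
localization of $(S_A)_K$ is the kernel of a surjection from this free
module to the residue field, so it is isomorphic to
$\calO^3\oplus\frakp_\beta\calO$.  This module needs five generators,
which is the rank found by Sturmfels and Takayama.
\end{example}

\begin{remark}
By the Auslander--Buchsbaum formula, the depth of $M$ at~$\beta$ in the
theory~$W$ is the usual depth of $(M_K)_{\frakp_\beta}$.
Theorem~\ref{t:unique} identifies it with the least $k$ such that
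$\beta\in\qdeg(H^k_\frakm(M))$.  When $k$ is finite, the last nonzero
Koszul homology of $b-\beta$ on~$M_K$ therefore sits in degree $d-k$.
This is what \cite[Theorem~6.6]{MMW05} asserts about the ranks of the
Euler--Koszul homology modules.  The holonomicity and duality
statements in \cite{MMW05} concern $D$-module structure that $M_K$
forgets; we neither use nor reprove them.
\end{remark}

\end{document}
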